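\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prim}{\mathsf{Prim}}
\newcommand{\Lyn}{\mathsf{Lyn}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{\textbf{Contractions of trees, integral enveloping algebras,\\
and exact pattern counts}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that the cocommutative Hopf algebras of set compositions,
permutations and planar trees studied by Patras and Schocker are tensor
algebras on primitive generators over the integers. We deduce that the
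corresponding rings of pattern counts are free binomial rings, which
determines all congruences between pattern counts. We then prove that there
is no further obstruction away from the boundary of the feasible region:
every integer vector of Lyndon pattern counts that lies far enough inside is
attained exactly. This gives an asymptotic formula for the number of
$k$-profiles of permutations, trees and words, for every $k$, and a
variational formula for the number of permutations with an exactly
prescribed profile.
\end{abstract}

\section*{Introduction}

Patras and Schocker~\cite{PS} identified set compositions with increasing
trees and described a cocommutative coproduct on their linear span by means
of contractions. Over $\Q$, this Hopf algebra is the enveloping algebra of a
free Lie algebra. So are its subalgebras spanned by permutations~\cite{PR},
by trees and by binary trees. The primitive generators found there come from
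a logarithm and have denominators.

The integral form has a concrete meaning. A contraction of a permutation is
a \emph{pattern}, and the coproduct records how often each pattern occurs.
The list of these numbers, for all patterns of size at most $k$, is the
\emph{$k$-profile}. We ask which lists of integers are $k$-profiles.

Much is known over $\Q$ and $\R$. Vargas~\cite{V} showed that the counts of
the Lyndon permutations freely generate the rational algebra of pattern
counts; see~\cite{Pe} for other structures. The limits of normalized
profiles form the \emph{feasible region}. Garbe, Kr\'al', Malekshahian and
Penaguiao~\cite{GKMP} proved that it has an interior point in Lyndon
coordinates, following~\cite{ELS,Gl}. Kenyon, Kr\'al', Radin and
Winkler~\cite{KKRW} counted the permutations whose normalized profile is
close to a given point. The results on densities control a count of order
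$n^k$ up to an error $o(n^k)$. Our aim is to remove this error.

We work in a setting, introduced in Section~\ref{S1}, that covers the four
Hopf algebras above and also words. In Section~\ref{S2} we construct
primitive generators without denominators. In Section~\ref{S3} we use them
to show that the Lyndon counts satisfy no congruence at all. For words this
goes back to Chen, Fox and Lyndon~\cite{CFL}.

Section~\ref{S4} contains the main result, Theorem~\ref{main}. For
permutations it reads as follows. \emph{Prescribe an integer $N_w$ for each
Lyndon permutation $w$ with $2\le|w|\le k$. If the point $(N_w/n^{|w|})$
lies in the feasible region, at distance at least $C_kn^{-1/(2k)}$ from its
boundary, then some permutation of $[n]$ contains each $w$ exactly $N_w$
times.} One may view this as a noncommutative analogue of Khovanskii's
theorem~\cite{Kh} that a finitely generated semigroup which generates $\Z^d$
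contains all lattice points deep inside its cone.

In Section~\ref{S5} we conclude that the number of $k$-profiles in size $n$
is asymptotic to $cn^D$, where $D$ is explicit and $c>0$ is the volume of
the feasible region. For words, this is the problem of counting $k$-decks,
or $k$-binomial classes. The order of growth for $k=2$ was found
in~\cite{RS,LRR}, and bounds for larger $k$ are given in~\cite{Ch,NP}.
Finally, we show that the variational principle of~\cite{KKRW} remains true
under exact constraints, at almost every point.

Our results have limits. We do not determine the shape of the feasible
region, nor the profiles in a thin layer along its boundary. Also, $k$ is
fixed throughout, so we say nothing on the problem of reconstructing a
permutation or a word from its profile.

\section{Contractions and pattern monoids}\label{S1}

We write $[n]=\{1,\ldots,n\}$ and identify a subset of $[n]$ with $a$
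elements with $[a]$ by the increasing bijection.

\begin{definition}
A \emph{pattern monoid} is a graded monoid $\Sigma=\coprod_{n\ge0}\Sigma_n$,
with all $\Sigma_n$ finite and non-empty and $\Sigma_0=\{1\}$, together with
\emph{contractions} $X|_A\in\Sigma_{|A|}$ for $X\in\Sigma_n$ and
$A\subseteq[n]$, such that
$$
X|_{[n]}=X,\qquad (X|_A)|_B=X|_B,\qquad
(XY)|_{A\cup(n+A')}=X|_A\cdot Y|_{A'}
$$
for all $B\subseteq A$, $Y\in\Sigma_m$ and $A'\subseteq[m]$. We call $|X|=n$
the \emph{size} of $X$.

A \emph{doubling} is a family of maps $d:\Sigma_n\to\Sigma_{2n}$ with two
properties. The contraction of $dX$ to the union of the pairs $\{2i-1,2i\}$,
$i\in A$, is $d(X|_A)$. The contraction of $dX$ to a set that contains
exactly one element of each of the $n$ pairs is $X$.
\end{definition}

To give examples, encode a set composition $(P_1,\ldots,P_l)$ of $[n]$ by
the word $a_1\cdots a_n$ with $i\in P_{a_i}$. This word lists the levels of
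the branchings of the corresponding increasing tree. A contraction is a
subword, with its letters renumbered in increasing order. The restricted
product of~\cite{PS} raises the letters of the second word above those of
the first and concatenates. The following are pattern monoids with doubling.
\begin{itemize}
\item[(a)] \emph{Set compositions}, or increasing trees. Doubling repeats
each letter.
\item[(b)] \emph{Planar trees}, identified with the left increasing trees
of~\cite{PS}. These are the words with no contraction equal to $231$ or
$121$. Doubling is as in~(a).
\item[(c)] \emph{Permutations}, that is, words without repeated letters.
Doubling replaces the letter $a$ by the two letters $2a,\,2a-1$.
\item[(d)] \emph{Planar binary trees}, that is, permutations avoiding $231$.
Doubling is as in~(c).
\item[(e)] \emph{Words} over a fixed finite alphabet, with concatenation and
subwords. Doubling repeats each letter.
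\end{itemize}
In (b) and (d), doubling creates no forbidden pattern. Indeed, neither $231$
nor $121$ has two adjacent equal letters, and $231$ has no factor of the
form $a,\,a-1$.

An element $X\ne1$ is \emph{connected} if it is not a product of two smaller
elements. For set compositions, these are the reduced ones of~\cite{PS}. In
a factorization $X=YZ$, both factors are contractions of $X$ to intervals.
If $YZ=Y'Z'$ with $|Y|\le|Y'|$, then contraction to $[|Y'|]$ shows that $Y$
is a left factor of $Y'$. Hence $\Sigma$ is the free monoid on its connected
elements.

Fix a total order on the connected elements. We call $w\in\Sigma$
\emph{Lyndon} if it is a Lyndon word in this alphabet. The set of Lyndon
elements of size $m$ is denoted by $\Lyn_m$.

\section{Enveloping algebras over the integers}\label{S2}

The monoid algebra $\Z[\Sigma]$ is a graded connected cocommutative Hopf
algebra for the coproduct
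$$
\hat\delta(X)=\sum_{A\sqcup B=[n]}X|_A\otimes X|_B .
$$
In examples (a)--(d) this is the cosymmetrized coproduct of~\cite{PS}. Let
$\Prim_m$ be the group of primitive elements of degree $m$. For
$X\in\Sigma_n$, $n\ge1$, put
$$
e(X)=\sum(-1)^{l-1}\,X|_{P_1}\cdots X|_{P_l},
$$
where the sum is over all set compositions $(P_1,\ldots,P_l)$ of $[n]$ with
$1\in P_1$. Sums of this kind were used by Lauve and Mastnak~\cite{LM} for
set partitions.

\begin{theorem}\label{tensor}
The elements $e(c)$, with $c$ connected, are primitive and generate the ring
$\Z[\Sigma]$ freely. Thus $\Z[\Sigma]$ is the enveloping algebra of a free
Lie ring. Moreover, taking the coefficients of the Lyndon elements defines
an isomorphism $\Prim_m\to\Z^{\Lyn_m}$, for all $m\ge1$.
\end{theorem}

\begin{proof}
Adjoin central variables $t_1,\ldots,t_n$ with $t_i^2=0$, and put
$$
g=\sum_{A\subseteq[n]}\Big(\prod_{i\in A}t_i\Big)X|_A .
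$$
Then $g$ is invertible and $\hat\delta(g)=g\otimes g$. For the derivation
$\partial=t_1\,\partial/\partial t_1$, it follows that $(\partial g)g^{-1}$
is primitive. Its coefficient of $t_1\cdots t_n$ is $e(X)$.

For connected $c$, the difference $e(c)-c$ is a combination of products of
at least two connected elements. The ring endomorphism $c\mapsto e(c)$ is
therefore unitriangular in each degree, with respect to the number of
connected factors. So it is an automorphism, which proves the first two
assertions.

For a Lyndon element $w$, let $b_w$ be its standard Lie bracketing in the
generators $e(c)$. The $b_w$ form a basis of the rational primitive
elements. Furthermore, $b_w-w$ is an integer combination of rearrangements
of $w$ that are lexicographically larger, and of elements with more
connected factors than $w$; see~\cite[Theorems 1.4, 4.9 and 5.1]{Re}. The
matrix of Lyndon coefficients of the $b_w$ is thus integral and
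unitriangular. The last assertion follows.
\end{proof}

\section{Congruences between pattern counts}\label{S3}

For $X,Y\in\Sigma$, let $N_Y(X)$ be the number of sets $A$ with $X|_A=Y$.
From now on we fix $k\ge2$ and work in the quotient of $\R[\Sigma]$ by the
elements of degree greater than $k$. The \emph{$k$-profile} of $X$ is
$$
p(X)=\sum_{|Y|\le k}N_Y(X)\,Y .
$$
By definition of a pattern monoid, $p(XX')=p(X)p(X')$. The profiles
therefore form a monoid $S$ of invertible elements. Let $\Gamma$ be the
group generated by $S$. We write $g_Y$ for the coefficient of $Y$ in $g$,
and call the $g_w$, for Lyndon $w$ with $|w|\le k$, the \emph{Lyndon
coordinates} of $g$.

Sorting pairs of occurrences according to their union gives
\begin{equation}\label{product}
N_YN_Z=\sum_W c_{Y,Z}^W\,N_W,
\end{equation}
where $c_{Y,Z}^W$ is the coefficient of $Y\otimes Z$ in
$$
\Delta(W)=\sum_{A\cup B=[\,|W|\,]}W|_A\otimes W|_B .
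$$
The map $\Delta$ is multiplicative, and $\Delta(W)-\hat\delta(W)$ only has
terms of total degree greater than $|W|$.

Let $G$ be the group of all $g$ with constant term $1$ such that
$\Delta(g)=g\otimes g$ in total degrees at most $k$. Define $\hat G$ in the
same way, using $\hat\delta$. By~\eqref{product}, we have
$\Gamma\subseteq G$. If $g\in G$ and $g=1+z+\cdots$, where $z$ is
homogeneous and the dots stand for terms of higher degree, then $z$ is
primitive for $\hat\delta$. We call $z$ the \emph{leading term} of $g$.

\begin{theorem}\label{lattice}
Each element of $\Prim_m$, $m\le k$, is the leading term of an element
of $\Gamma$. The group $\Gamma$ consists of all elements of $G$ with integer
coefficients. Each vector of integers is the vector of Lyndon coordinates of
exactly one element of $\Gamma$.
\end{theorem}

\begin{proof}
Let $\Gamma_{(m)}$ be generated by the $p(c)$ with $c$ connected and
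$|c|\le m$. By induction on $m$, we construct for each connected $c$ of size
$m$ an element $\gamma_c\in\Gamma_{(m)}$ whose leading term $v_c$ is the sum
of $c$ and a combination of non-connected elements of size $m$.

Suppose this has been done for all sizes less than $m$. The proof of
Theorem~\ref{tensor} applies to the $v_c$ in place of the $e(c)$. So, for
$i<m$, the group $\Prim_i$ is spanned by Lie brackets of the $v_c$.
Commutators of group elements induce brackets of leading terms, and products
induce sums in a given degree. Hence each element of $\Prim_i$, $i<m$, is a
leading term in $\Gamma_{(m-1)}$.

Now let $c$ be connected of size $m$. Cancelling leading terms successively,
we find $\gamma\in\Gamma_{(m-1)}$ such that $\gamma_c=p(c)\gamma$ has no
term of degree $1,\ldots,m-1$. No connected element of size $m$ occurs in
$\gamma$, and the only one in $p(c)$ is $c$, with coefficient $1$. This
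completes the induction, and also proves the first assertion.

The second assertion follows by cancelling leading terms. For the third,
adjust the Lyndon coordinates degree by degree, using the isomorphism
$\Prim_m\to\Z^{\Lyn_m}$. The same isomorphism, applied to the leading term
of $g^{-1}g'$, gives uniqueness.
\end{proof}

The functions $N_Y$ on $\Sigma$ are linearly independent, since the matrix
$(N_Y(X))$ is unitriangular. Filter their rational span by $|Y|$.
By~\eqref{product}, the associated graded algebra is dual to
$(\Q[\Sigma],\hat\delta)$. It is a polynomial algebra whose indecomposables
are dual to the primitive elements. By Theorem~\ref{tensor}, the Lyndon
counts are free generators. We thus have unique expressions
\begin{equation}\label{poly}
N_Y=Q_Y\big((N_w)_w\big),
\end{equation}
where $Q_Y$ is a rational polynomial of weight at most $|Y|$, and $N_w$ has
weight $|w|$. It follows that the Lyndon coordinates identify both $G$ and
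$\hat G$ with a real vector space. The other coordinates are given by the
$Q_Y$ on $G$, and by their parts of weight exactly $|Y|$ on $\hat G$.

\begin{cor}\label{binomial}
The $\Z$-span of the functions $N_Y$, $Y\in\Sigma$, is the ring of all
integer-valued polynomials in the Lyndon counts. In other words, it is the
free binomial ring on these counts.
\end{cor}

\begin{proof}
By Theorem~\ref{lattice}, each $Q_Y$ takes integer values on all integer
vectors. Conversely, an integer-valued polynomial in the $N_w$ is a rational
combination of the $N_Y$ that takes integer values on $\Sigma$. Its
coefficients are integers, by unitriangularity of $(N_Y(X))$.
\end{proof}

\section{Exact realization of profiles}\label{S4}

We now assume that $\Sigma$ has a doubling, and pass from the group $\Gamma$
to the monoid $S$. All constants depend only on $\Sigma$ and $k$. For $g$
with constant term $1$, put
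$$
\|g\|=\max_{1\le|Y|\le k}|g_Y|^{1/|Y|}.
$$
Since $\Sigma$ is free, expansion of products gives
$$
\|gh\|\le\|g\|+\|h\|,\qquad \|g^{-1}\|\le2\|g\|,\qquad \|p(X)\|\le|X| .
$$

The first lemma is an instance of a classical fact on subsemigroups of
nilpotent groups, due to Mal'cev.

\begin{lem}\label{fractions}
Each $\gamma\in\Gamma$ has the form $p(A)^{-1}p(B)$ with $A,B\in\Sigma$.
\end{lem}

\begin{proof}
Let $a,b\in S$. The $2^r$ products of $r$ factors $a$ or $b$ have integer
coefficients bounded by a polynomial in $r$. For large $r$, two of them
coincide. Cancelling their longest common suffix gives $sa=s'b$ with
$s,s'\in S$. Thus $ab^{-1}\in S^{-1}S$, and so $S^{-1}S$ is a group.
\end{proof}

\begin{lem}\label{double}
If $p(B)-p(A)=z+\cdots$ with $z$ of degree $m$, then
$p(dB)-p(dA)=2^mz+\cdots$.
\end{lem}

\begin{proof}
Sort the subsets of $[2n]$ according to the pairs $\{2i-1,2i\}$ that they
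meet. This gives $p(dX)=\Phi(p(X))$ for a linear map $\Phi$. Here $\Phi(Y)$
is the sum of the contractions of $dY$ to the sets that meet every pair, so
that $\Phi(Y)=2^{|Y|}Y+\cdots$.
\end{proof}

The next result is the main step. In the spirit of the absorption method of
extremal combinatorics, it provides one element of size $O(T)$ that can be
modified to correct any error of norm at most $T$.

\begin{prop}\label{absorb}
There is a constant $C$ such that, for each real $T\ge1$, some $U\in\Sigma$
with $|U|\le CT$ satisfies
$$
p(U)\gamma\in S\qquad\mbox{for all $\gamma\in\Gamma$ with $\|\gamma\|\le T$.}
$$
\end{prop}

We call such an element $U$ a \emph{$T$-absorber}.

\begin{proof}
Let $\Gamma^m$ consist of the elements of $\Gamma$ with no term of degree
$1,\ldots,m-1$. We prove the statement for $\Gamma^m$ in place of $\Gamma$,
by descending induction on $m$. It is trivial for $m=k+1$.

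Let $m\le k$, and fix a basis $z_1,\ldots,z_b$ of $\Prim_m$. By
Theorem~\ref{lattice} and Lemma~\ref{fractions}, there are
$A_i,B_i\in\Sigma$ with $p(B_i)-p(A_i)=z_i+\cdots$. By Lemma~\ref{double},
\begin{equation}\label{digit}
p(d^sB_i)-p(d^sA_i)=2^{ms}z_i+\cdots\qquad\mbox{for all $s\ge0$.}
\end{equation}
Choose $r$ with $T\le2^r<2T$. Let $\gamma=1+z+\cdots\in\Gamma^m$, with
$z\in\Prim_m$ and $\|\gamma\|\le T$. The coordinates of $z$ in our basis are
$O(2^{mr})$. Expanding them in base $2^m$, we can write
$$
z=\sum_{s=0}^r\sum_{i=1}^b a_{i,s}\,2^{ms}z_i,\qquad a_{i,s}\in\Z,\quad
|a_{i,s}|\le M,
$$
where the integer $M$ is independent of $T$ and $\gamma$. Put
$$
V(z)=\prod_{s=0}^r\prod_{i=1}^b
(d^sA_i)^{M-a_{i,s}}\,(d^sB_i)^{M+a_{i,s}},
$$
and let $V(0)$ be the same product with all $a_{i,s}=0$. The sizes of the
factors grow geometrically with $s$, so both elements have size at most
$C_1T$. By~\eqref{digit}, the elements
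$$
p(V(z)),\qquad p(V(0))+z,\qquad p(V(0))\gamma
$$
agree in degrees at most $m$. Hence
$$
\gamma'=p(V(0))\,\gamma\,p(V(z))^{-1}
$$
lies in $\Gamma^{m+1}$, and $\|\gamma'\|\le(3C_1+1)T$.

Let $U'$ be given by the induction hypothesis for the bound $(3C_1+1)T$, and
put $U=U'V(0)$. This element has size $O(T)$ and does not depend on
$\gamma$. Finally,
$$
p(U)\gamma=\big(p(U')\gamma'\big)\,p(V(z))\in S. \qedhere
$$
\end{proof}

For $\lambda>0$, let $\theta_\lambda$ be the algebra automorphism that
multiplies the component of degree $m$ by $\lambda^m$. It preserves
$\hat G$. Put $\ell(g)=\sum_{|Y|=1}g_Y$. This function is additive on
products, and $\ell(p(X))=|X|$.

For any $g$, let $\hat g\in\hat G$ have the same Lyndon coordinates as $g$.
By~\eqref{poly}, if $g\in\theta_{1/t}G$ has bounded Lyndon coordinates and
$t\ge1$, then
\begin{equation}\label{near}
g=\hat g+O(1/t).
\end{equation}
Here and below, $O(\cdot)$ refers to the individual coefficients.

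\begin{definition}
The \emph{feasible region} $F$ is the set of limits of sequences
$\theta_{1/|X|}\,p(X)$ with $|X|\to\infty$.
\end{definition}

By~\eqref{near}, $F$ is a compact subset of the hyperplane $\ell=1$ of
$\hat G$. Its interior, its boundary and all distances are taken in this
hyperplane, in Lyndon coordinates.

\begin{lem}\label{sample}
For $x\in F$ and $n\ge1$, there is $X\in\Sigma_n$ with
$\theta_{1/n}p(X)=x+O(n^{-1/2})$. Conversely, for each $X\in\Sigma_n$ there
is $x\in F$ with $\theta_{1/n}p(X)=x+O(1/n)$.
\end{lem}

\begin{proof}
Choose $Z$ with $|Z|\ge n$ and $\theta_{1/|Z|}p(Z)=x+O(1/n)$. Let $X$ be the
contraction of $Z$ to a uniformly random set with $n$ elements. Then
$n^{-|Y|}N_Y(X)$ has mean $x_Y+O(1/n)$. Its variance is $O(1/n)$, because
two random subsets of bounded size, in a set with at least $n$ elements,
meet with probability $O(1/n)$. Chebyshev's inequality gives the first
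claim.

For the second, divide the positions of $d^sX$ into $n$ intervals of length
$2^s$. A random set of $|Y|$ positions meets some interval twice with
probability $O(1/n)$. Otherwise, it induces the contraction of $X$ to a
uniformly random set. Any limit point of $\theta_{1/(2^sn)}p(d^sX)$, as
$s\to\infty$, therefore has the required property.
\end{proof}

\begin{theorem}\label{main}
Let $\Sigma$ be a pattern monoid with doubling, and let $k\ge2$. There is a
constant $C$ with the following property. Let $(N_w)$ be a vector of
integers, indexed by the Lyndon elements of size at most $k$, such that
$n=\sum_{|w|=1}N_w$ is positive. Put $x=(N_w/n^{|w|})$.
\begin{itemize}
\item[(i)] If $x$ lies in $F$, at distance at least $Cn^{-1/(2k)}$ from its
boundary, then there is $X\in\Sigma_n$ with $N_w(X)=N_w$ for all $w$.
\item[(ii)] If such an $X$ exists, then $x$ is at distance at most $C/n$
from $F$.
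\end{itemize}
\end{theorem}

\begin{proof}
Part (ii) is contained in Lemma~\ref{sample}. In (i), we may assume that $n$
is large, by increasing $C$. By Theorem~\ref{lattice}, there is $g\in\Gamma$
with Lyndon coordinates $N_w$. By~\eqref{near}, $\theta_{1/n}g=x+O(1/n)$.

Let $\eps=Kn^{-1/(2k)}$, where the constant $K$ is chosen below. For large
$n$, the implied constants in the rest of the proof do not depend on $K$.
Take an $\eps n$-absorber $U$ and put $u=\theta_{1/n}p(U)$. Then
$u=1+O(\eps)$ and $u=\hat u+O(1/n)$. The element $y=x\hat u^{-1}$ of
$\hat G$ satisfies $\ell(y)=m/n$, where $m=n-|U|$. Its rescaling
$\theta_{n/m}y$ lies in the hyperplane $\ell=1$, at distance $O(\eps)$ from
$x$. So it belongs to $F$, provided $C$ is large enough in terms of $K$.

By Lemma~\ref{sample}, there is $X'\in\Sigma_m$ with
$\theta_{1/n}p(X')=y+O(n^{-1/2})$. Put
$$
\gamma=p(U)^{-1}p(X')^{-1}g\in\Gamma .
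$$
Then $\theta_{1/n}\gamma=1+O(n^{-1/2})$, so that
$\|\gamma\|=O(n^{1-1/(2k)})$. Choose $K$ so that this is at most $\eps n$.
Then $p(U)\gamma=p(V)$ for some $V\in\Sigma$, and $g=p(X'V)$.
\end{proof}

\section{Enumeration}\label{S5}

We normalize volume in the hyperplane $\ell=1$ by omitting one coordinate of
degree $1$. For permutations, the first assertion of the next lemma is the
main theorem of~\cite{GKMP}.

\begin{lem}\label{volume}
The region $F$ has an interior point, and its boundary has volume zero.
\end{lem}

\begin{proof}
Consider the closed cone
$\mathcal C=\{1\}\cup\bigcup_{\lambda>0}\theta_\lambda F$ in $\hat G$. Any
limit of elements $\theta_{1/t}p(X_t)$, along a sequence $t\to\infty$, lies
in $\mathcal C$. By Lemma~\ref{sample}, each point of $\mathcal C$ is such a
limit along every sequence. Hence $\mathcal C$ is closed under products.

Let $U_T$ be $T$-absorbers, and pass to a sequence $T\to\infty$ along which
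$\theta_{1/T}p(U_T)$ converges, say to $u$. Let $v\in\hat G$ with $\|v\|<1$,
and let $\gamma_T\in\Gamma$ have Lyndon coordinates
$\lfloor T^{|w|}v_w\rfloor$. Then $\theta_{1/T}\gamma_T\to v$, so
$p(U_T)\gamma_T\in S$ for large $T$. Thus $uv\in\mathcal C$. This shows that
$u$ is an interior point of $\mathcal C$, which proves the first assertion.

It also shows that $x\,\theta_\eps(u)$ is interior to $\mathcal C$ for all
$x\in\mathcal C$ and $\eps>0$. A compact subset $B$ of the boundary of
$\mathcal C$ is therefore disjoint from $B\,\theta_\eps(u)$. As $\eps\to0$,
right translation by $\theta_\eps(u)$ tends to the identity, so the measure
of $B\cap B\,\theta_\eps(u)$ tends to that of $B$. Hence $B$ has measure
zero. The boundary of $\mathcal C$ contains the cone over the boundary of
$F$, and Fubini's theorem completes the proof.
\end{proof}

\begin{theorem}\label{count}
As $n\to\infty$, the number of distinct $k$-profiles of elements of
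$\Sigma_n$ is
$$
\big(\vol(F)+o(1)\big)\,n^{D_k},\qquad
D_k=\sum_{m=1}^k m\,|\Lyn_m|-1,
$$
and $\vol(F)>0$.
\end{theorem}

\begin{proof}
A profile is determined by its Lyndon coordinates. The points
$(N_w/n^{|w|})$ of Theorem~\ref{main} form a grid in the hyperplane
$\ell=1$, with cells of volume $n^{-D_k}$. Outside a neighbourhood of the
boundary of $F$ of width $O(n^{-1/(2k)})$, such a point comes from a profile
if and only if it lies in $F$. Now apply Lemma~\ref{volume}.
\end{proof}

The numbers $|\Lyn_m|$ are determined by
$\sum_n|\Sigma_n|t^n=\prod_m(1-t^m)^{-|\Lyn_m|}$. The first exponents are as
follows.
\begin{center}
\begin{tabular}{l|ccc}
 & $D_2$ & $D_3$ & $D_4$\\ \hline
set compositions & 4 & 34 & 270\\
planar trees & 4 & 28 & 152\\
permutations & 2 & 14 & 82\\
planar binary trees & 2 & 11 & 43\\
binary words & 3 & 9 & 21
\end{tabular}
\end{center}

To conclude, we count the permutations with a given profile. A
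\emph{permuton} is a probability measure $\mu$ on the unit square with
uniform marginals. A sample of $m$ independent points from $\mu$ defines a
random permutation of $[m]$. Let $x(\mu)_Y$ be $1/|Y|!$ times the
probability that $|Y|$ points define $Y$. The map $\mu\mapsto x(\mu)$ is
continuous on the compact space of permutons, and its image is
$F$~\cite{Ho}. Put $H(\mu)=-\int f\log f$ if $\mu$ has density $f$, and
$H(\mu)=-\infty$ if it has no density. Let
$$
s(x)=\sup\{H(\mu):x(\mu)=x\}\in[-\infty,0].
$$

We use the following form of the large deviation principle
of~\cite{Tr,KKRW}. The function $H$ is upper semicontinuous, and for each
closed set $\Lambda$ of permutons, the proportion $q_n$ of permutations of
$[n]$ whose associated permuton lies in $\Lambda$ satisfies
$\limsup n^{-1}\log q_n\le\sup_\Lambda H$. In particular, $s$ is upper
semicontinuous.

\begin{theorem}\label{entropy}
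For $x\in F$, let $Z_n(x)$ be the number of permutations $X$ of $[n]$ with
$N_w(X)=\lfloor n^{|w|}x_w\rfloor$ for all Lyndon permutations $w$ of size
at most $k$. For almost every $x\in F$,
$$
\lim_{n\to\infty}\frac1n\log\frac{Z_n(x)}{n!}=s(x).
$$
\end{theorem}

\begin{proof}
The upper bound follows from the principle just quoted, applied to shrinking
closed neighbourhoods of $\{\mu:x(\mu)=x\}$.

For the lower bound, extend $s$ to $\mathcal C\setminus\{1\}$ so that it is
invariant under all $\theta_\lambda$. For rational $a\le0$, put
$E_a=\{s\ge a\}$. In Lyndon coordinates, translations and inversion in
$\hat G$ are triangular and preserve Lebesgue measure. The balls
$\{y:\|x^{-1}y\|\le\rho\}$ have measure proportional to $\rho^{D_k+1}$, so
the Lebesgue density theorem holds for them~\cite[Chapter~I]{St}. The set of
density points of $E_a$ is invariant under the $\theta_\lambda$. By Fubini's
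theorem, almost every $x\in F$ is therefore a density point of each $E_a$
that contains it. Fix such an $x$ and a rational $a\le s(x)$.

Let $g\in\Gamma$ have Lyndon coordinates $\lfloor n^{|w|}x_w\rfloor$. Put
$\eps=n^{-1/(4k)}$, take an $\eps n$-absorber $U$, and let
$u=\theta_{1/n}p(U)$. The set
$$
\{\,x\,v^{-1}\hat u^{-1}: v\in\hat G,\ \|v\|\le\eps/2\,\}
$$
fills a fixed positive proportion of a ball of radius $O(\eps)$ about $x$.
For large $n$, it thus contains a point $y=xv^{-1}\hat u^{-1}$ of $E_a$. Put
$m=\lfloor n\ell(y)\rfloor=n+O(\eps n)$, and choose a permuton $\mu$ with
$x(\mu)=\theta_{1/\ell(y)}y$ and $H(\mu)\ge a$.

Let $\mathcal A$ be the set of permutations $X'$ of $[m]$ for which all
coefficients of $\theta_{1/n}p(X')-y$ have absolute value at most
$n^{-1/3}$. By the variance estimate in Lemma~\ref{sample}, the permutation
sampled from $\mu$ lies in $\mathcal A$ with probability $\pi=1-o(1)$. The
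relative entropy of $\mu^{\otimes m}$ with respect to Lebesgue measure is at
most $-ma$. Relative entropy does not increase when we only observe whether
the permutation lies in $\mathcal A$. Hence
$$
\pi\log\frac{m!}{|\mathcal A|}-\log2\le-ma .
$$
Since $\eps n\log n=o(n)$, this gives $|\mathcal A|\ge n!\,e^{an-o(n)}$.

For $X'\in\mathcal A$, the element $\gamma=p(U)^{-1}p(X')^{-1}g$ satisfies
$\theta_{1/n}\gamma=v+O(n^{-1/3})$. So $\|\gamma\|\le\eps n$ for large $n$,
and $g=p(X'V)$ for some permutation $V$. The permutation $X'V$ is counted by
$Z_n(x)$, and its contraction to $[m]$ is $X'$. Therefore
$Z_n(x)\ge|\mathcal A|$. Letting $a$ increase to $s(x)$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CFL} K.-T. Chen, R. H. Fox and R. C. Lyndon, Free differential
calculus IV. The quotient groups of the lower central series, \emph{Ann. of
Math.} 68 (1958).

\bibitem{Ch} J. Chrisnata, H. M. Kiah, S. Rao, A. Vardy, E. Yaakobi and
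H. Yao, On the number of distinct $k$-decks: enumeration and bounds,
\emph{Adv. Math. Commun.} 17 (2023).

\bibitem{ELS} P. Erd\H os, L. Lov\'asz and J. Spencer, Strong independence
of graphcopy functions, in \emph{Graph Theory and Related Topics}, Academic
Press, 1979.

\bibitem{GKMP} F. Garbe, D. Kr\'al', A. Malekshahian and R. Penaguiao, The
dimension of the feasible region of pattern densities, \emph{Math. Proc.
Cambridge Philos. Soc.} 178 (2025).

\bibitem{Gl} R. Glebov, C. Hoppen, T. Klimo\v sov\'a, Y. Kohayakawa,
D. Kr\'al' and H. Liu, Densities in large permutations and parameter
testing, \emph{European J. Combin.} 60 (2017).

\bibitem{Ho} C. Hoppen, Y. Kohayakawa, C. G. Moreira, B. R\'ath and
R. M. Sampaio, Limits of permutation sequences, \emph{J. Combin. Theory
Ser. B} 103 (2013).

\bibitem{KKRW} R. Kenyon, D. Kr\'al', C. Radin and P. Winkler, Permutations
with fixed pattern densities, \emph{Random Structures Algorithms} 56 (2020).

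\bibitem{Kh} A. G. Khovanskii, Newton polyhedron, Hilbert polynomial, and
sums of finite sets, \emph{Funct. Anal. Appl.} 26 (1992).

\bibitem{LM} A. Lauve and M. Mastnak, The primitives and antipode in the
Hopf algebra of symmetric functions in noncommuting variables, \emph{Adv. in
Appl. Math.} 47 (2011).

\bibitem{LRR} M. Lejeune, M. Rigo and M. Rosenfeld, The binomial equivalence
classes of finite words, \emph{Internat. J. Algebra Comput.} 30 (2020).

\bibitem{NP} A. Nilforoushan and F. Parvaresh, Improved upper bound on the
number of distinct $k$-decks for any $k$ and alphabet size by counting the
independent parameters, arXiv:2609.23106.

\bibitem{PR} F. Patras and C. Reutenauer, On descent algebras and twisted
bialgebras, \emph{Mosc. Math. J.} 4 (2004).

\bibitem{PS} F. Patras and M. Schocker, Trees, set compositions and the
twisted descent algebra, \emph{J. Algebraic Combin.} 28 (2008).

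\bibitem{Pe} R. Penaguiao, Pattern Hopf algebras, \emph{Ann. Comb.} 26
(2022).

\bibitem{Re} C. Reutenauer, \emph{Free Lie Algebras}, Oxford University
Press, 1993.

\bibitem{RS} M. Rigo and P. Salimov, Another generalization of abelian
equivalence: binomial complexity of infinite words, \emph{Theoret. Comput.
Sci.} 601 (2015).

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University
Press, 1993.

\bibitem{Tr} J. Trashorras, Large deviations for symmetrised empirical
measures, \emph{J. Theoret. Probab.} 21 (2008).

\bibitem{V} Y. Vargas, Hopf algebra of permutation pattern functions, in
\emph{Proceedings of FPSAC 2014}.

\end{thebibliography}

\end{document}
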